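\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof.~}}
  {\unskip\nobreak\hfill$\square$\par\medbreak}
\newenvironment{proofof}[1]{\smallbreak\noindent{\bf Proof of~#1.~}}
  {\unskip\nobreak\hfill$\square$\par\medbreak}
\def\om{\omega}
\def\eps{\varepsilon}
\def\La{\Lambda}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\SL{\mathrm{SL}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\cX{\mathcal{X}}
\title{Short periodic cylinders on translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}\label{intro}

A {\em translation surface\/} is a closed connected oriented surface $M$
with an atlas, defined off a finite set $\Sigma$, whose charts differ by
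translations of the plane. The atlas gives a flat metric. Each point of
$\Sigma$ is required to be a cone point, and its angle divided by $2\pi$ is
its {\em multiplicity}. A {\em periodic geodesic\/} is a closed geodesic
that misses $\Sigma$. It lies in a maximal open annulus of parallel periodic
geodesics, called a {\em periodic cylinder}. Their common length is the
{\em length\/} of the cylinder.

We write $S$ for the area of $M$, $p$ for the genus, $n$ for the number of
singular points, and $m$ for the sum of their multiplicities. We assume that
$p\ge2$ and that no singular point is removable (of multiplicity $1$). Then
$$
m=2p-2+n,\qquad 2p-1\le m\le 4p-4.
$$
Little is lost by these assumptions. A torus is filled by parallel periodic
geodesics of length at most $2\sqrt S$. Marking a regular point at worst
cuts a cylinder into two cylinders of the same length.

Masur \cite{M86} proved that $M$ has a periodic geodesic whose length is
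bounded in terms of $S$ and $p$. Smillie \cite{S} gave a geometric proof,
and Vorobets used a similar method to obtain explicit bounds.

\begin{theorem}[{\cite[Theorems 1.2--1.4]{V}}]\label{old}
(a) $M$ has a periodic geodesic no longer than $(8m)^{2^{3m-1}}\sqrt S$.

(b) Some periodic cylinder of area at least $S/m$ is no longer than
$2^{2^{4m}}\sqrt S$.

(c) If $0<\delta<1$, then an area of at least $(1-\delta)S$ is covered by
disjoint periodic cylinders no longer than
$(8m/\delta)^{2^{3m-1}}\sqrt S$.
\end{theorem}

We know of no later improvement of these bounds. The constant of statement
(b) is the one used, for instance, in the Diophantine estimates of Marchese,
Trevi\~no, and Weil \cite{MTW}. The much smaller bounds of systolic geometry
(see \cite{BMM}, \cite{D26}) concern closed geodesics that may pass through
singular points.

We improve all three statements. In (a) and (b), the top exponents $3m-1$
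and $4m$ are lowered to $m$.

\begin{theorem}\label{main1}
Put $\alpha_m=144^{2^m-1}$. The surface $M$ has pairwise disjoint periodic
cylinders of length at most $\alpha_m\sqrt S$ whose total area is at least
$\frac{161}{162}S$. One of them has area greater than $S/m$.
\end{theorem}

The gain in statement (c) is larger, and the new power of $\delta$ does not
depend on the singular points.

\begin{theorem}\label{main2}
For every $\delta\in(0,1)$, the surface $M$ has pairwise disjoint periodic
cylinders of total area at least $(1-\delta)S$, each of length at most
$$
2^{2^{m+4}}\,\delta^{-(2^{p-1}-1)}\sqrt S\ \le\
2^{2^{4p}}\,\delta^{-(2^{p-1}-1)}\sqrt S.
$$
\end{theorem}

When all singular points have multiplicity $2$, the exponent of $1/\delta$
drops from $2^{12p-13}$ to $2^{p-1}-1$. In genus two it drops from $2048$ to
$1$, and in genus three from $2^{23}$ to $3$. Theorem \ref{main2} also
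improves statement (b) for surfaces with $r$ marked points. Taking
$\delta=1/(m+r)$, we get at most $m+r-1$ cylinders (Lemma \ref{rank}(c)).
One of them has area at least $S/(m+r)$, and the bound on its length is
polynomial in $r$ instead of doubly exponential.

Next let $N_2(M,T)$ be the total area of the periodic cylinders of length at
most $T$. Making the quadratic estimates of Masur \cite{M88}, \cite{M90}
effective, Vorobets \cite[Theorem 1.8]{V} showed that
$$
(600m)^{-(2m)^{2m}}\,s^2/S\ \le\ N_2(M,T)/T^2\ \le\ (400m)^{(2m)^{2m}}\,S/s^2
$$
for $T\ge2^{2^{4m}}\sqrt S$, where $s$ is the least length of a saddle
connection. We improve both constants and remove $s$ from them. In return,
the range of the lower estimate depends on the surface.

\begin{theorem}\label{main3}
Let $l$ be the least length of a periodic geodesic on $M$. Then
\begin{align*}
N_2(M,T)&\le\pi(p+n-1)\,T^2 &&\mbox{for } T\ge\sqrt S,\\
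N_2(M,T)&\ge2^{-2^{m+5}}\,T^2 &&\mbox{for } T\ge2^{2^{m+4}}S/l.
\end{align*}
\end{theorem}

The upper estimate comes from the known separation between the directions of
crossing cylinders, which is used for cylinders of definite area in
\cite{Ch} and \cite{MTW}. For the unweighted count, an asymptotic upper
bound that is uniform over a stratum is due to Dozier \cite{D17}.

Our last result limits how far these theorems can be improved.

\begin{theorem}\label{main4}
(a) If $p\ge3$ and $p\equiv1,3,4\pmod6$, then there is a surface of genus
$p$ on which every periodic geodesic has length at least $\sqrt{(p+1)S/2}$,
and for which $\lim_{T\to\infty}N_2(M,T)/T^2\le6/(\pi(p+1))$.

(b) If $p\ge3$ is odd, then there is a surface of genus $p$ with
$\liminf_{T\to\infty}N_2(M,T)/T^2\ge(p+1)/\pi$.

(c) Fix $p\ge2$. If Theorem \ref{main2} holds in genus $p$ with a bound of
the form $C\delta^{-\gamma}\sqrt S$, then $\gamma\ge1/2$.
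\end{theorem}

The surfaces in (a) and (b) are square-tiled cyclic covers. Their cylinders
are known from the work of Forni, Matheus, and Zorich \cite{FMZ} and of
Eskin, Kontsevich, and Zorich \cite{EKZ}; we only draw the consequences.

Thus the upper estimate in Theorem \ref{main3} has the right order in the
genus, and in genus two the exponent in Theorem \ref{main2} is within a
factor of $2$ of the best possible. We do not determine the order of the
best constant in Theorem \ref{main1}. Our bound is still doubly exponential,
whereas we know no surface without a periodic geodesic of length
$O(\sqrt{pS})$.

The basic step is taken from \cite{S} and \cite{V}: one finds a new saddle
connection and contracts it by a linear map. Each contraction doubles the
exponent in the final bound. We add two ideas. First, a contraction is needed
only when the new curve is homologically independent of the old ones. Second,
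the procedure can be run again with cylinders in place of saddle connections.
After the cylinders already found have been flattened, a further one is
obtained at a cost independent of $\delta$. Since at most $p$ disjoint closed
curves are independent, at most $p$ contractions involve $\delta$.

Section \ref{prel} collects the tools. Theorems \ref{main1}, \ref{main2},
and \ref{main3} are proved in Sections \ref{exist}, \ref{fill}, and
\ref{quad}, respectively. The examples for Theorem \ref{main4} are given in
Section \ref{examples}.

\section{Preliminaries}\label{prel}

A {\em saddle connection\/} is a geodesic segment that meets $\Sigma$ exactly
in its endpoints. Saddle connections are called {\em disjoint\/} if their
interiors are. Developing a path into the plane gives its {\em holonomy\/}
vector, and this defines a homomorphism $H_1(M,\Sigma;\bZ)\to\bR^2$. The
length $|L|$ of a saddle connection or periodic geodesic $L$ is the norm of
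its holonomy. The {\em width\/} of a periodic cylinder is its area divided by
its length. Each of the two boundary components of a periodic cylinder
consists of saddle connections.

Let $\om$ be the atlas of $M$. Composing its charts with $a\in\SL(2,\bR)$
gives a translation structure $a\om$ with the same geodesics and the same
areas. Since $\|a^{-1}\|=\|a\|$, lengths in $\om$ and in $a\om$ differ by a
factor of at most $\|a\|$. For $\tau\ge1$, the {\em $\tau$-contraction
along\/} $L$ is the operator that divides vectors parallel to $L$ by $\tau$
and multiplies orthogonal vectors by $\tau$. Its norm is $\tau$.

We use two known results. The first is standard
(see \cite[Proposition 2.1]{V}).

\begin{proposition}\label{triang}
Every set of pairwise disjoint saddle connections is contained in a
triangulation of $M$ by saddle connections. Such a triangulation has $3m$
edges and $2m$ triangles.
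\end{proposition}

\begin{proposition}[{\cite[Proposition 3.1]{V}}]\label{alt}
Let $\cL$ be a possibly empty set of pairwise disjoint saddle connections,
none longer than $\sqrt{2S}$. Suppose that no saddle connection of length at
most $2\sqrt{2S}$ is disjoint from all of them. Then each domain into which
$\cL$ cuts $M$ is a triangle with three saddle connections as sides, or a
periodic cylinder of length at most $\sqrt S$.
\end{proposition}

By a {\em system\/} we mean either a finite set of pairwise disjoint saddle
connections or a finite set of pairwise disjoint periodic geodesics. The
{\em faces\/} of a system $\cL$ are the components of its complement in
$M\setminus\Sigma$. The {\em dual graph\/} has a vertex for each face, and
for each $L\in\cL$ an edge joining the faces on the two sides of $L$. This
graph is connected. A {\em base\/} of $\cL$ is a subset $\cB$ such that
$\cL\setminus\cB$ is a spanning tree of the dual graph. All bases have the
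same number of elements,
$$
\#\cL-\#\{\mbox{faces}\}+1,
$$
which we call the {\em rank\/} of $\cL$. We write $|\cB|$ for the sum of the
lengths of the elements of $\cB$. A family of pairwise disjoint periodic
cylinders is regarded as a system by choosing one periodic geodesic in each.

\begin{lemma}\label{rank}
(a) Let $\cB$ be a base of $\cL$, and let $\cL\cup\{L\}$ be a larger system.
If $L$ disconnects the face containing it, then $\cB$ is a base of
$\cL\cup\{L\}$. Otherwise $\cB\cup\{L\}$ is a base.

(b) A system of saddle connections has rank at most $m+1$. If one of its
faces is a periodic cylinder, the rank is at most $m$.

(c) A system of periodic geodesics has rank at most $p$, and each of its
bases is linearly independent in $H_1(M;\bR)$. A family of pairwise disjoint
periodic cylinders has at most $p+n-1\le\frac34m$ members.
\end{lemma}

\begin{proof}
(a) In the first case the old dual graph is obtained from the new one by
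collapsing the edge $L$, so the old tree together with $L$ is a spanning
tree. In the second case the dual graph gains a loop.

(b) By (a), the rank does not decrease when a system is enlarged. A
triangulation has rank $3m-2m+1$. If a face is a periodic cylinder, then a
saddle connection joining its two boundary components does not disconnect it,
so the rank can still be raised.

(c) The complement of a base is connected, because the faces are joined
across the edges of a spanning tree. Disjoint simple closed curves with
connected complement are independent in homology, and there are at most $p$
of them. For a nonempty family of cylinders, every face contains half of a
cylinder, hence contains a punctured neighborhood of a singular point. So
there are at most $n$ faces and at most $p+n-1$ cylinders. Finally,
$p+n-1=m-(p-1)\le\frac34m$.
\end{proof}

\begin{lemma}\label{base}
Let $\cB$ be a base of a system $\cL$.

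(a) Each $L\in\cL$ is equal in $H_1(M,\Sigma;\bZ)$ to a combination of the
elements of $\cB$ with coefficients $0,\pm1$. In particular, $|L|\le|\cB|$.

(b) The faces that are triangles with three saddle connections as sides have
total area at most $|\cB|^2$.
\end{lemma}

\begin{proof}
Each element of $\cL$ has two {\em banks}. A bank belongs to one face, and we
orient it so that this face is on its left. The two banks of an element have
opposite homology classes, and the banks of a face sum to zero. Choose a root
of the tree $\cL\setminus\cB$.

(a) We may assume that $L$ is an edge of the tree. Consider the faces that
$L$ separates from the root in the tree, and let $E_L$ be the set of banks of
elements of $\cB$ that belong to these faces. Add the relations of these
faces. The other edges of the tree cancel or do not occur, so $\pm L$ is
homologous to the sum of the banks in $E_L$. Each element of $\cB$ enters
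this sum with coefficient $0$ or $\pm1$. Passing to holonomy vectors gives
$|L|\le|\cB|$.

(b) Let $F$ be a triangular face. At most one of its three banks lies on the
edge of the tree leading from $F$ toward the root. Let $e_1,e_2$ be two other
banks of $F$. If $e_i$ lies on an element of $\cB$, put $E_i=\{e_i\}$. If it
lies on an edge $L$ of the tree, put $E_i=E_L$. The sets $E_1$ and $E_2$ are
disjoint, and $|e_i|\le\sum_{f\in E_i}|f|$. Therefore
$$
\mathrm{area}(F)\le\frac12|e_1||e_2|\le
\frac12\sum_{f_1\in E_1,\ f_2\in E_2}|f_1||f_2|.
$$
An unordered pair $\{f_1,f_2\}$ in this sum determines $F$. Indeed, $F$ is
the first common vertex of the paths from the faces of $f_1$ and $f_2$ to the
root. The banks of the elements of $\cB$ have total length $2|\cB|$, so the
sum over all $F$ is at most $\frac12\cdot\frac12(2|\cB|)^2=|\cB|^2$.
\end{proof}

\section{Existence of short cylinders}\label{exist}

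For $0\le j\le m+1$ put
$$
\eps_j=12^{-2^{m+1-j}}.
$$
Thus $\eps_j=\eps_{j+1}^2$, $\eps_m=1/144$, and $\eps_{m+1}=1/12$. Theorem
\ref{main1} follows from the case $\cL_0=\emptyset$ of the next proposition.
The general case is needed in Section \ref{fill}.

\begin{proposition}\label{tower}
Let $\cL_0$ be a system of saddle connections of rank at least $j$ that has a
base $\cB_0$ with $|\cB_0|\le8\sqrt{2S}\,\eps_j$. Then there are pairwise
disjoint periodic cylinders that do not meet $\cL_0$, have length at most
$(144\,\eps_j)^{-1}\sqrt S$, and have total area at least
$\frac{161}{162}S$.
\end{proposition}

\begin{proof}
Consider triples $(\cL,\cB,a)$, where $\cL\supset\cL_0$ is a system of saddle
connections, $\cB$ is a base of $\cL$, and $a\in\SL(2,\bR)$. Call a triple of
rank $i=\#\cB$ {\em admissible\/} if
$$
|\cB|\le8\sqrt{2S}\,\eps_i\ \mbox{ in the structure }a\om,
\qquad \|a\|\le\eps_i/\eps_j.
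$$
The triple $(\cL_0,\cB_0,1)$ is admissible. Since $\#\cL\le3m$, there is an
admissible triple with $\#\cL$ maximal. Fix it, and measure lengths in
$a\om$. By Lemma \ref{base}(a), every element of $\cL$ has length at most
$\frac8{12}\sqrt{2S}<\sqrt{2S}$.

Suppose that a saddle connection $L$ with $|L|\le2\sqrt{2S}$ is disjoint from
$\cL$. If $\cB$ is a base of $\cL\cup\{L\}$, then $(\cL\cup\{L\},\cB,a)$ is
admissible. Otherwise, by Lemma \ref{rank}, $\cB\cup\{L\}$ is a base and
$i+1\le m+1$. Let $b$ be the $\tau$-contraction along $L$ with
$\tau=1/(2\eps_{i+1})$. In the structure $ba\om$ the new base has length at
most
$$
8\sqrt{2S}\,\eps_i\tau+2\sqrt{2S}/\tau=8\sqrt{2S}\,\eps_{i+1}.
$$
Also $\|ba\|\le\tau\eps_i/\eps_j\le\eps_{i+1}/\eps_j$. So
$(\cL\cup\{L\},\cB\cup\{L\},ba)$ is admissible. Both cases contradict
maximality.

By Proposition \ref{alt}, each face of $\cL$ is therefore a triangle or a
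periodic cylinder of length at most $\sqrt S$. By Lemma \ref{base}(b), the
triangles have total area at most $128\,\eps_i^2S\le\frac89S$. Hence some
face is a cylinder, and Lemma \ref{rank}(b) gives $i\le m$. The total area of
the triangles is then at most $128\,\eps_m^2S=S/162$. In the structure $\om$,
the cylinders have length at most
$\|a\|\sqrt S\le(\eps_m/\eps_j)\sqrt S$.
\end{proof}

\begin{proofof}{Theorem \ref{main1}}
Apply Proposition \ref{tower} with $\cL_0=\emptyset$ and $j=0$, and note that
$(144\,\eps_0)^{-1}=\alpha_m$. By Lemma \ref{rank}(c), there are at most
$\frac34m$ cylinders. The largest has area at least
$\frac{161}{162}\cdot\frac43\,S/m>S/m$.
\end{proofof}

\section{Filling the surface with cylinders}\label{fill}

We first show that a family of short cylinders can be enlarged by a cylinder
of bounded length. The bound does not depend on the area left uncovered.

\begin{lemma}\label{more}
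Suppose $S=1$. Let $\cC$ be a possibly empty family of pairwise disjoint
periodic cylinders, of rank $k$ and of total area $1-A$, where $A>0$. If every
member of $\cC$ has length at most $\eps_{2k}\sqrt A/m$, then there is a
periodic cylinder of length at most $1/\eps_{2k}$ disjoint from all members
of $\cC$.
\end{lemma}

\begin{proof}
The number $\eps_{2k}$ is defined because $2k\le2p\le m+1$. Put
$\mu=\eps_{2k}\sqrt A/m$, and choose $h\in(0,\mu]$ smaller than the width of
every member of $\cC$.

Cut each member of $\cC$ along a saddle connection joining its two boundary
components. It becomes a parallelogram. Replace this parallelogram by a
rectangle with the same base and height $h$, keeping all identifications of
sides. No cone angle changes. We obtain a translation surface $M'$ with the
same $p$ and $m$, and with area $S'$, where $A\le S'\le1$. Outside the
members of $\cC$, the surfaces $M$ and $M'$ coincide.

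Let $\cL_1$ be the set of saddle connections of $M'$ that bound the flattened
cylinders. They are pairwise disjoint, since the cylinders are. By Lemma
\ref{base}(a), the span of a base of $\cL_1$ in $H_1(M',\Sigma;\bR)$ contains
the core curves of all these cylinders. By Lemma \ref{rank}(c), $k$ of the
core curves are independent in $H_1(M';\bR)$, which embeds in
$H_1(M',\Sigma;\bR)$. So $\cL_1$ has rank at least $k$.

Now add to $\cL_1$, for each flattened cylinder, the side of length $h$ of
its rectangle. Each addition raises the rank by one, by Lemma \ref{rank}(a).
There are at least $k$ cylinders, so the resulting system $\cL_0$ has rank at
least $2k$. There are at most $m$ cylinders, so its total length is at most
$$
m(2\mu+h)\le3\,\eps_{2k}\sqrt A\le8\sqrt{2S'}\,\eps_{2k}.
$$
By Proposition \ref{tower}, $M'$ has a periodic cylinder $\La$ of length at
most $1/\eps_{2k}$ that does not meet $\cL_0$. It lies in one face of
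$\cL_0$. This face is not one of the rectangles, since they contain no closed
geodesic. Hence $\La$ lies in the unchanged part of the surface, and it is a
periodic cylinder of $M$ disjoint from the members of $\cC$.
\end{proof}

\begin{proofof}{Theorem \ref{main2}}
Rescale so that $S=1$. Define $\mu_p,\mu_{p-1},\dots,\mu_0$ by
$$
\mu_p=\eps_{2p}\sqrt\delta/m,\qquad \mu_k=\eps_{2k}\,\mu_{k+1}^2/4.
$$
By descending induction, $\mu_0<\mu_1<\dots<\mu_p<1$ and
\begin{equation}\label{small}
\mu_k\le\eps_{2k}\sqrt\delta/m\qquad(0\le k\le p).
\end{equation}

Consider triples $(\cC,\cB,a)$, where $\cC$ is a family of pairwise disjoint
periodic cylinders, $\cB$ is a base of $\cC$, and $a\in\SL(2,\bR)$. This
time, call a triple of rank $k=\#\cB$ admissible if
$$
|\cB|\le\mu_k\ \mbox{ in the structure }a\om,\qquad \|a\|\le\mu_k/\mu_0.
$$
The triple $(\emptyset,\emptyset,1)$ is admissible. By Lemma \ref{rank}(c),
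there is an admissible triple with $\#\cC$ maximal. Fix it. By Lemma
\ref{base}(a), every member of $\cC$ has length at most $\mu_k$ in $a\om$.

We claim that $\cC$ has total area at least $1-\delta$. If not, then by
(\ref{small}) Lemma \ref{more} applies to $a\om$. It gives a cylinder $\La$,
disjoint from the members of $\cC$, of length at most $1/\eps_{2k}$ in
$a\om$. If $\cB$ is a base of $\cC\cup\{\La\}$, then
$(\cC\cup\{\La\},\cB,a)$ is admissible. Otherwise $\cB\cup\{\La\}$ is a base
and $k+1\le p$. Let $b$ be the $\tau$-contraction along the geodesics of
$\La$, where
$$
\tau=\frac{\mu_{k+1}}{2\mu_k}=\frac2{\eps_{2k}\,\mu_{k+1}}>1.
$$
In the structure $ba\om$ the new base has length at most
$\tau\mu_k+1/(\tau\eps_{2k})=\mu_{k+1}$, and $\|ba\|\le\mu_{k+1}/\mu_0$. So
$(\cC\cup\{\La\},\cB\cup\{\La\},ba)$ is admissible. Both cases contradict
maximality, and the claim follows.

In the structure $\om$, the members of $\cC$ have length at most
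$\|a\|\mu_k\le\mu_p^2/\mu_0$. It remains to estimate this number. The
recursion reads $\mu_k/4=\eps_{2k}(\mu_{k+1}/4)^2$, whence
$$
\frac{\mu_0}4=\Bigl(\frac{\sqrt\delta}{4m}\Bigr)^{2^p}\,
\prod_{k=0}^p\eps_{2k}^{2^k},\qquad
\prod_{k=0}^p\eps_{2k}^{-2^k}=\prod_{k=0}^p12^{2^{m+1-k}}<12^{2^{m+2}}.
$$
Since $4\eps_{2p}^2<1$, we get
$$
\mu_p^2/\mu_0\le12^{2^{m+2}}\,(4m)^{2^p-2}\,\delta^{-(2^{p-1}-1)}.
$$
Next, $(4m)^{2^p-2}\le3^{2^m}$. For $m=3$ we have $p=2$, and this says that
$144\le3^8$. For $m\ge4$ it follows from $2^{m-p}\ge2(m-p)\ge m-1$ and
$3^{m-1}\ge4m$. Finally, $3\cdot12^4<2^{16}$, so
$3^{2^m}\,12^{2^{m+2}}<2^{2^{m+4}}$. The second inequality of the theorem
holds because $m+4\le4p$.
\end{proofof}

\section{Quadratic estimates}\label{quad}

In this section directions are unoriented, so they form a circle of length
$\pi$. We denote the length of a cylinder $\La$ by $|\La|$ and its area by
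$A(\La)$.

\begin{proofof}{Theorem \ref{main3}}
Rescale so that $S=1$, and put $q=p+n-1$.

Let $T\ge1$. To each cylinder $\La$ with $|\La|\le T$ assign the open arc of
length $A(\La)/T^2$ centered at its direction. Suppose that two distinct such
cylinders $\La$, $\La'$ intersect. They are not parallel; let
$\varphi\in(0,\pi/2]$ be the angle between them. Some periodic geodesic of
$\La$ crosses $\La'$ from one boundary component to the other, so
$|\La|\sin\varphi\ge A(\La')/|\La'|$. Hence $\varphi\ge A(\La')/T^2$, and by
symmetry $\varphi\ge A(\La)/T^2$. The two arcs are therefore disjoint.
Consequently the cylinders whose arcs contain a given direction are pairwise
disjoint, and by Lemma \ref{rank}(c) there are at most $q$ of them. Adding
the lengths of all arcs gives $N_2(M,T)/T^2\le\pi q$.

For the lower estimate put $\alpha=\alpha_m$, and let
$$
W(R)=\sum_{|\La|\le R}A(\La)/|\La|.
$$
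The upper estimate gives $W(1)\le\pi q/l$. For $R\ge1$, integration by parts
gives
$$
W(R)-W(1)\le\frac{N_2(M,R)}R+\int_1^R\frac{N_2(M,t)}{t^2}\,dt\le2\pi qR.
$$
Thus for all $R>0$,
\begin{equation}\label{widths}
W(R)\le\pi q/l+2\pi qR.
\end{equation}

Let $T\ge20q\alpha^2/l$. Since $l\le\alpha$ by Theorem \ref{main1}, we have
$T\ge\alpha$. Given a direction $\theta$, apply the $(T/\alpha)$-contraction
along $\theta$ and then Theorem \ref{main1}. We get cylinders of total area at
least $9/10$. In the original structure each of them satisfies $|\La|\le T$
and $|\La|\sin\varphi\le\alpha^2/T$, where $\varphi\in[0,\pi/2]$ is its angle
with $\theta$. Since $\varphi\le\frac\pi2\sin\varphi$, a fixed cylinder
satisfies the second inequality for a set of directions of measure at most
$\pi\alpha^2/(T|\La|)$. Integrating over $\theta$, we obtain
$$
W(T)\ge\frac{9T}{10\alpha^2}.
$$
Take $R=T/(20q\alpha^2)$. Then $R\ge1/l$, so (\ref{widths}) gives
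$W(R)\le3\pi qR<T/(2\alpha^2)$. It follows that
$$
N_2(M,T)\ge R\,\bigl(W(T)-W(R)\bigr)\ge\frac{T^2}{50q\alpha^4}.
$$
To finish, note that $q\le m\le(256/144)^{2^m}$. Hence
$20q\alpha^2\le256^{2^{m+1}}=2^{2^{m+4}}$ and
$50q\alpha^4\le256^{2^{m+2}}=2^{2^{m+5}}$.
\end{proofof}

\section{Surfaces with long cylinders}\label{examples}

We recall the cyclic covers of \cite{FMZ} and \cite{EKZ}. Let $P$ be the
quotient of the torus $\bR^2/2\bZ^2$ by $x\mapsto-x$. It is a flat sphere of
area $2$ with four {\em corners\/} of angle $\pi$, indexed by $\bZ^2/2\bZ^2$.
Every closed geodesic of $P$ missing the corners is parallel to a primitive
vector $v\in\bZ^2$ and has length $2|v|$. It is simple, and it separates the
corners into the two cosets of the subgroup generated by $v$ modulo $2$. Up
to sign, the number of primitive vectors with $|v|\le R$ is asymptotic to
$3R^2/\pi$. Each of the three nonzero classes modulo $2$ accounts for a third
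of them.

Let $N\ge4$ be even, and let $a_1=1,a_2,a_3,a_4$ be odd integers with sum
zero. Let $M$ be the $\bZ/N\bZ$-cover of $P$, branched over the corners, in
which a loop around the $i$th corner has monodromy $a_i$. It is connected.
The monodromy of a loop is odd exactly when parallel transport along it
reverses vectors. Hence $M$ is a translation surface. It has area $S=2N$, and
by the Riemann--Hurwitz formula
$$
2p-2=2N-\sum_i\gcd(N,a_i).
$$
Points of angle $2\pi$ are regarded as regular; this does not affect the
lengths of cylinders. The lifts of the closed geodesics parallel to $v$ fill
$M$ up to a set of area zero. If these geodesics separate corners $i$ and $j$
from the others, then the lifts have length $2|v|$ times the order of
$a_i+a_j$ in $\bZ/N\bZ$.

\begin{proofof}{Theorem \ref{main4}}
(a) Take $(a_1,\dots,a_4)=(1,1,1,-3)$. Then $p=N-2$ if $3$ divides $N$, and
$p=N-1$ otherwise. This gives all the stated values of $p$, with $N\ge p+1$.
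Every sum $a_i+a_j$ with $i\ne j$ equals $\pm2$ and has order $N/2$. So all
cylinders parallel to $v$ have length $N|v|\ge N=\sqrt{NS/2}$, and
$$
N_2(M,T)\sim2N\cdot\frac3\pi\Bigl(\frac TN\Bigr)^2=\frac{6\,T^2}{\pi N}.
$$

(b) Take $(a_1,\dots,a_4)=(1,1,-1,-1)$, so that $p=N-1$. For two of the three
classes of $v$ the relevant sum is zero, and the cylinders have length
$2|v|$. Their contribution to $N_2(M,T)$ is asymptotic to
$2N\cdot\frac2\pi(T/2)^2=NT^2/\pi$.

(c) Let $N$ now be a large integer. Let $\cX_N$ be the set of isomorphism
classes of surfaces of genus $p$ with one singular point, area at most $N$,
and all holonomy vectors in $\bZ^2$. The group $\SL(2,\bZ)$ acts on $\cX_N$.
Each such surface covers $\bR^2/\bZ^2$, so its $m=2p-1$ horizontal saddle
connections cut it into horizontal cylinders. Let $\cX_N(W)$ consist of the
surfaces whose horizontal cylinders all have length at most $W$. Below,
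$c_1,c_2,c_3$ are positive constants depending only on $p$.

First, $\#\cX_N\ge c_1N^{2p}$. Indeed, take a horizontal cylinder of width
$1$ whose top is divided into $m$ segments of integer lengths in
$[N/(2m),N/m]$. Glue them to the bottom in the reverse cyclic order, with an
arbitrary integer twist. Since $m$ is odd, all endpoints are identified, and
the surface belongs to $\cX_N$. There are at least $N/2$ twists for each
choice of lengths, and each surface is obtained at most $m$ times.

Second, $\#\cX_N(W)\le c_2(NW)^p$ for $W\le N$. There are finitely many
patterns in which the horizontal saddle connections can bound the horizontal
cylinders. Fix a pattern with $k$ cylinders; by Lemma \ref{rank}(c),
$k\le p$. The system of horizontal saddle connections has rank $2p-k$. By
Lemma \ref{base}(a), their lengths are determined by the lengths in a base,
which leaves at most $W^{2p-k}$ choices. A cylinder of length $\ell$ has at
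most $N/\ell$ possible widths and $\ell$ possible twists. So the pattern
yields at most $W^{2p-k}N^k\le(NW)^p$ surfaces.

Suppose that Theorem \ref{main2} holds with the bound
$C\delta^{-\gamma}\sqrt S$, where $\gamma<1/2$. Put $\delta=1/(3N)$ and
$L=C(3N)^\gamma\sqrt N$, so that $L\le N$ for large $N$. Every surface in
$\cX_N$ then has disjoint cylinders of length at most $L$ that leave an area
of at most $1/3$ uncovered. Extend their boundaries to a triangulation. Each
triangle has area at least $1/2$, so none lies outside the cylinders. Thus the
closed cylinders cover the surface. Cylinders with a common boundary saddle
connection are parallel, so by connectedness all of them are parallel to one
primitive vector $v$, and $|v|\le L$. A matrix of $\SL(2,\bZ)$ sending $v$ to
$(1,0)$ takes the surface into $\cX_N(L/|v|)$. Fixing one such matrix for
each $v$, we get
$$
c_1N^{2p}\le c_2(NL)^p\sum_{v\in\bZ^2,\ 0<|v|\le L}|v|^{-p}
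\le c_3(NL)^p\log N.
$$
Since $L=O(N^{\gamma+1/2})$, this is false for large $N$.
\end{proofof}

\end{document}
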